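\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title[Free divisibility of stable distributions]{Free infinite divisibility of the classical stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nondegenerate classical stable distribution of index $\alpha$ is freely infinitely divisible if and only if either $\alpha\ge1$, or it is one-sided and $\alpha\ge1/2$. For $\alpha\ge1$ this follows from a general criterion: a classically infinitely divisible distribution is freely selfdecomposable whenever both tails of its L\'evy measure, multiplied by $x$, are completely monotone. The criterion also completes the proof that Student's distribution is freely infinitely divisible for every number of degrees of freedom. The main tools are Mellin convolution with beta distributions and approximation by series of Raney type.
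\end{abstract}

\maketitle

\section*{Introduction}

For a probability measure $\mu$ on $\R$ we define the \textit{Cauchy transform} by
\[
G_\mu(z):=\int_{\R}\frac{d\mu(x)}{z-x},\qquad z\in\C^{+},
\]
where $\C^{\pm}$ are the open upper and lower half-planes. It has an inverse $Z_\mu(w)\sim1/w$, defined for small $w$ in a cone around the negative imaginary axis, and $R_\mu(w):=Z_\mu(w)-1/w$ linearizes the free convolution $\boxplus$. The measure $\mu$ is \textit{freely infinitely divisible} if it has a $\boxplus$-root of every order. By \cite[Theorem~5.10]{bv} this happens if and only if
\begin{equation}\label{fid}
R_\mu\ \text{extends to a holomorphic map}\ \C^{-}\to\C^{-}\cup\R.
\end{equation}
It is \textit{freely selfdecomposable} if for every $0<c<1$ we can write $\mu=\mathbf{D}_c\mu\boxplus\mu_c$ with a probability measure $\mu_c$, where $\mathbf{D}_c$ denotes dilation. This is a stronger property, see \cite{bnt}.

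The classical and the free infinitely divisible distributions are in a natural bijection \cite{bp}, but there is no evident reason for one measure to belong to both classes. Belinschi, Bo\.zejko, Lehner and Speicher \cite{bbls} discovered that the normal distribution does, and it was later shown to be freely selfdecomposable \cite{hst}. Further examples were found one family at a time, see \cite{bh,hasebe}. In particular Hasebe \cite{hasebe} proved free infinite divisibility of the inverse gamma distributions, and of Student's distribution with $d$ degrees of freedom for $0<d\le3$ and for $d$ in a sequence of intervals. He left the other values of $d$ open.

The result of \cite{bbls} raises the question which of the other stable distributions are freely infinitely divisible. As far as we know, a positive answer was available only for the three with elementary densities: the normal, the Cauchy and the one-sided $1/2$-stable distribution. The proofs for the first and the last of them use a differential equation of the first order for $G_\mu$, and the other stable distributions offer no such equation.

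In this paper we answer the question completely (Theorem~\ref{thmclass}). The positive answer for the indices $1\le\alpha\le2$ comes from a statement about arbitrary sequences. If $\kappa_k$ and $r_k$ are the classical and the free cumulants of the same moment sequence, then positive definiteness of
\begin{equation}\label{intro}
\left\{\frac{(k+1)\kappa_{k+2}}{(k+2)!}\right\}_{k=0}^{\infty}
\quad\text{implies that of}\quad
\big\{(k+1)r_{k+2}\big\}_{k=0}^{\infty}.
\end{equation}
This gives a class of freely selfdecomposable distributions which is closed under \emph{classical} convolution (Theorem~\ref{thmlevy}), and which contains Student's distribution for all $d\ge1$. For $\alpha<1$ we use an analytic variant of the same argument, and there the threshold $1/2$ appears.

Our method comes from M{\l}otkowski, Penson and \.Zyczkowski \cite{mpz}. They proved positive definiteness of the Raney numbers, known before from free probability, by Mellin convolution of beta distributions followed by a pointwise limit. We apply this strategy to free cumulants. We start from a power of a Lagrange series, which in the stable case is the generating function of Raney numbers, and we integrate it repeatedly. On the level of inverse functions each integration becomes a Mellin convolution with a beta distribution, and in the limit we obtain $G_\mu$.

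Let us also mention that the classical and the free stable distributions are related by a Mellin factorization \cite{hk}, and that following the curves on which $G_\mu$ has constant argument, as we do in Section~\ref{secraney}, is in the spirit of \cite{bbls,hasebe}.

\section{Preliminaries}

We call a real sequence $\{s_k\}_{k=0}^\infty$ \textit{positive definite} if all its Hankel matrices are positive semidefinite, that is, if it is the moment sequence of a finite positive measure $\sigma$ on $\R$ (possibly zero). Such sequences are closed under sums and pointwise limits. They are also closed under products, which correspond to the \textit{Mellin convolution} of measures. Restricting $\sigma$ to $[-N,N]$, we see that each of them is a pointwise limit of moment sequences of compactly supported measures.

Let $\PP$ be the set of formal series
\[
\Lambda(w)=\sum_{k=0}^{\infty}s_kw^{k+1},\qquad s_0=1,
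\]
with positive definite $\{s_k\}$. It is closed under coefficientwise limits, and its convergent elements are dense in it. These are the functions
\begin{equation}\label{nev}
\Lambda(w)=\int_{\R}\frac{w}{1-yw}\,d\sigma(y),
\end{equation}
with $\sigma$ a compactly supported probability measure. By Nevanlinna's theorem \cite{akh}, a convergent real series $w+O(w^2)$ belongs to $\PP$ if and only if it extends to a holomorphic map $\C^-\to\C^-$.

For $c>0$ the \textit{beta distribution} $cx^{c-1}dx$ on $[0,1]$ has moments $c/(c+k)$. Mellin convolution with it acts on series by
\[
\mathbf{B}_c\Lambda(w):=\sum_{k=0}^{\infty}\frac{c}{c+k}\,s_kw^{k+1}.
\]

\begin{lemma}\label{lemP}
Let $\Lambda,\widetilde\Lambda\in\PP$, $c>0$ and $0\le\theta\le1$. Then
\[
\mathbf{B}_c\Lambda,\qquad \widetilde\Lambda(\Lambda(w)),\qquad w\big(\Lambda(w)/w\big)^{\theta}
\]
belong to $\PP$. Moreover, a real series $\Lambda$ with
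\[
\frac1{\Lambda(w)}=\frac1w-b-\sum_{k=0}^{\infty}b_kw^{k+1}
\]
belongs to $\PP$ if and only if $\{b_k\}$ is positive definite.
\end{lemma}

\begin{proof}
The claim about $\mathbf{B}_c$ is clear. In the others, each coefficient of the new series is a polynomial in the given ones, so we may assume that the given series converge. Then $\widetilde\Lambda(\Lambda(w))$ and $w^{1-\theta}\Lambda(w)^{\theta}$ map $\C^-$ into itself. The last claim is the standard fact \cite{akh} that the reciprocals of Cauchy transforms of compactly supported probability measures are the functions $z-b-\int(z-y)^{-1}d\rho(y)$, with $b\in\R$ and $\rho$ finite, positive and compactly supported.
\end{proof}

The composition in this lemma is the monotonic convolution of Muraki \cite{muraki}.

We will use the following facts. Free infinite divisibility is invariant under affine maps. The class of freely selfdecomposable distributions is weakly closed \cite{bnt}. Finally, if $r_1\in\R$ and $\{r_{k+2}\}$ is the moment sequence of a compactly supported finite positive measure, then $r_1,r_2,\ldots$ are the free cumulants of a compactly supported probability measure \cite[Lecture~13]{ns}.

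If $\mu$ is freely infinitely divisible, then $Z_\mu$ is holomorphic on $\C^-$, and $Z_\mu(G_\mu(z))=z$ on $\C^+$ by analytic continuation. The next lemma is well known.

\begin{lemma}\label{lemuniq}
Let $\mu$ be freely infinitely divisible. If $w\in\C^-$ and $Z_\mu(w)\in\C^+$ then $G_\mu(Z_\mu(w))=w$.
\end{lemma}

\begin{proof}
Put $z=Z_\mu(w)$. The holomorphic map $\xi\mapsto z-R_\mu(1/\xi)$ sends $\C^+$ into $\{\Im\xi\ge\Im z\}$, so by Schwarz's lemma it has at most one fixed point. Both $1/w$ and $1/G_\mu(z)$ are fixed.
\end{proof}

\section{Applying Mellin convolution}

In this section all series are formal. Fix a real sequence $\{m_k\}$ with $m_0=1$. For $a=1,2,\ldots$ put
\[
G_a(z):=\sum_{k=0}^{\infty}\frac{(a)_k}{k!}\,m_kz^{-a-k},
\]
where $(a)_x:=\Gamma(a+x)/\Gamma(a)$. This is the expansion of $\int(z-x)^{-a}d\mu(x)$ when $m_k$ are the moments of $\mu$. We have
\begin{equation}\label{deriv}
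G_a'=-a\,G_{a+1}.
\end{equation}
Let $W_a:=G_a^{1/a}=z^{-1}+\ldots$, let $Z_a(w)=w^{-1}+\ldots$ be its inverse, and define $\Lambda_a(w)=w+O(w^2)$ by
\[
\Lambda_a\big(W_a(z)\big):=\frac{G_{a+1}(z)}{G_a(z)}.
\]
The \textit{classical cumulants} $\kappa_k$ and the \textit{free cumulants} $r_k$ are given by
\[
K(t):=\sum_{k=1}^{\infty}\frac{\kappa_kt^k}{k!}=\log\sum_{k=0}^{\infty}\frac{m_kt^k}{k!},
\qquad
Z_1(w)=\frac1w+\sum_{k=1}^{\infty}r_kw^{k-1}.
\]

First we need to relate two consecutive values of $a$.

\begin{lemma}\label{lemid}
Put $w_+:=w\big(\Lambda_a(w)/w\big)^{1/(a+1)}$. Then
\begin{align}
-wZ_a'(w)&=1/\Lambda_a(w),\label{id1}\\
Z_a(w)&=Z_{a+1}(w_+),\label{id2}\\
w\Lambda_a'(w)+a\Lambda_a(w)&=(a+1)\Lambda_{a+1}(w_+).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Write $L_a=G_{a+1}/G_a$. By (\ref{deriv}) we have $W_a'=-W_aL_a$, which is (\ref{id1}). Next $W_{a+1}^{a+1}=W_a^aL_a$, so $w=W_a(z)$ gives $w_+=W_{a+1}(z)$, and (\ref{id2}) follows. Using (\ref{deriv}) again we get
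\[
L_a'=L_a\big(aL_a-(a+1)L_{a+1}\big).
\]
The left hand side equals $-\Lambda_a'(W_a)W_aL_a$, and division by $L_a$ yields (\ref{id3}).
\end{proof}

Now we show that positivity passes from $a+1$ to $a$.

\begin{lemma}\label{lemdesc}
If $\Lambda_{a+1}\in\PP$ then $\Lambda_a\in\PP$.
\end{lemma}

\begin{proof}
The operator $w\frac{d}{dw}+a$ multiplies $w^{k+1}$ by $a+1+k$. Hence (\ref{id3}) says that $\Lambda_a$ is a fixed point of the map
\[
T(\Lambda):=\mathbf{B}_{a+1}\Big[\Lambda_{a+1}\Big(w\big(\Lambda(w)/w\big)^{1/(a+1)}\Big)\Big].
\]
By Lemma~\ref{lemP} we have $T(\PP)\subseteq\PP$. If $\Lambda=w+\sum_{k\ge1}s_kw^{k+1}$, then for $k\ge1$ the coefficient of $w^{k+1}$ in $T(\Lambda)$ has the form
\[
\frac{s_k}{a+1+k}+P_k(s_1,\ldots,s_{k-1}),
\]
with a polynomial $P_k$ which does not depend on $\Lambda$. By induction on $k$, the map $T$ has only one fixed point of the form $w+O(w^2)$, and the iterates of every such series converge to it coefficientwise. It remains to start the iteration from $w\in\PP$.
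\end{proof}

To use this lemma we need a starting point at a high level $a=n$. We prescribe $Z_n$ freely and recover the moments from it.

\begin{lemma}\label{lemappr}
For $n\ge1$ let $\{m_k^{(n)}\}$ be the sequence for which
\begin{equation}\label{start}
Z_n(w)=\frac1w\left(1+\frac{K(nw)}{n}\right).
\end{equation}
Then $m_k^{(n)}\to m_k$ as $n\to\infty$, for every $k$.
\end{lemma}

\begin{proof}
We have $W_n=z^{-1}\big(1+K(nW_n)/n\big)$. By the Lagrange inversion formula, the coefficient of $z^{-n-k}$ in $G_n=W_n^n$ is
\[
\frac{n^{k+1}}{n+k}\,[t^k]\left(1+\frac{K(t)}{n}\right)^{n+k}.
\]
Therefore
\[
m_k^{(n)}=\frac{n^k\,k!}{(n+1)_k}\,[t^k]\left(1+\frac{K(t)}{n}\right)^{n+k}
\longrightarrow k!\,[t^k]e^{K(t)}=m_k.\qedhere
\]
\end{proof}

We can now prove (\ref{intro}).

\begin{theorem}\label{thmformal}
If the sequence $b_k:=(k+1)\kappa_{k+2}/(k+2)!$, $k\ge0$, is positive definite, then so is the sequence $(k+1)r_{k+2}$, $k\ge0$.
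\end{theorem}

\begin{proof}
Let $\Lambda_a^{(n)}$ be the series attached to $\{m_k^{(n)}\}$. From (\ref{id1}) and (\ref{start}) we obtain
\[
\frac1{\Lambda_n^{(n)}(w)}=\frac1w-\sum_{k=0}^{\infty}n^{k+1}b_kw^{k+1},
\]
so $\Lambda_n^{(n)}\in\PP$ by Lemma~\ref{lemP}. Applying Lemma~\ref{lemdesc} $n-1$ times we get $\Lambda_1^{(n)}\in\PP$. The coefficients of $\Lambda_1$ are polynomials in the moments, so Lemma~\ref{lemappr} gives $\Lambda_1\in\PP$. Finally, by (\ref{id1}),
\[
\frac1{\Lambda_1(w)}=\frac1w-\sum_{k=0}^{\infty}(k+1)r_{k+2}w^{k+1},
\]
and we apply Lemma~\ref{lemP} once more.
\end{proof}

\textbf{Example.} For the standard normal distribution $\{b_k\}$ is $1/2,0,0,\ldots$, and $r_2,r_4,r_6,\ldots$ are the numbers $1,1,4,27,248,\ldots$ of connected pairings. Thus
\[
1,\ 0,\ 3,\ 0,\ 20,\ 0,\ 189,\ 0,\ 2232,\ \ldots
\]
is positive definite. As we will see in Lemma~\ref{lemfsd}, this contains the main results of \cite{bbls} and \cite{hst}.

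\section{Applying the L\'evy--Khintchine formula}

The aim of this section is to turn Theorem~\ref{thmformal} into a statement about measures which need not have any moments.

\begin{lemma}\label{lemfsd}
Suppose that $\mu$ has all moments and is determined by them. If $\{(k+1)r_{k+2}\}$ is positive definite then $\mu$ is freely selfdecomposable.
\end{lemma}

\begin{proof}
Assume first that $(k+1)r_{k+2}$ are the moments of a compactly supported measure. Mellin convolution with the uniform distribution on $[0,1]$ shows that the same is true of $r_{k+2}$, and hence of the sum $(k+2)r_{k+2}$. So it is also true of
\[
(1-c^{k+2})r_{k+2}=(k+2)r_{k+2}\int_c^1x^{k+1}dx,\qquad 0<c<1.
\]
Therefore $r_k$ and $(1-c^k)r_k$, $k\ge1$, are the free cumulants of compactly supported probability measures $\mu$ and $\mu_c$, and $\mu=\mathbf{D}_c\mu\boxplus\mu_c$.

In general we keep $r_1$ and approximate $\{(k+1)r_{k+2}\}$ by moment sequences of compactly supported measures. We obtain freely selfdecomposable measures whose moments converge to those of $\mu$. Since $\mu$ is determined by its moments, they converge to $\mu$ weakly.
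\end{proof}

\begin{theorem}\label{thmlevy}
Let $\mu$ be a classically infinitely divisible distribution, with arbitrary drift and Gaussian part, and with L\'evy measure $\nu$. Suppose that the functions
\begin{equation}\label{tails}
x\mapsto x\,\nu\big((x,\infty)\big),\qquad x\mapsto x\,\nu\big((-\infty,-x)\big)
\end{equation}
are completely monotone on $(0,\infty)$. Then $\mu$ is freely selfdecomposable, and in particular freely infinitely divisible.
\end{theorem}

\begin{proof}
By Bernstein's theorem the functions (\ref{tails}) are the Laplace transforms of measures $\tau_+,\tau_-$ on $[0,\infty)$.

Assume first that $\tau_\pm$ have compact support in $(0,\infty)$. Then $\mu$ has an exponential moment, so it is determined by its moments. For $k\ge0$ we have
\begin{align*}
\int_0^\infty x^{k+2}d\nu(x)&=(k+2)\int_0^\infty x^{k}\cdot x\,\nu\big((x,\infty)\big)\,dx\\
&=(k+2)\,k!\int y^{-k-1}d\tau_+(y),
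\end{align*}
and similarly on the negative half-line. If $v$ is the variance of the Gaussian part, this gives
\[
b_k=\frac v2\,\delta_{k,0}+\int\Big(\frac1y\Big)^{k}\,\frac{d\tau_+(y)}{y}+\int\Big(-\frac1y\Big)^{k}\,\frac{d\tau_-(y)}{y}.
\]
This sequence is positive definite, so Theorem~\ref{thmformal} and Lemma~\ref{lemfsd} apply.

In general, restrict $\tau_\pm$ to $[0,N]$ and translate them by $1/N$. The tails of the resulting L\'evy measures $\nu_N$ increase pointwise to those of $\nu$. Hence $\int f\,d\nu_N\to\int f\,d\nu$ for every bounded continuous $f$ which vanishes near $0$, and
\[
\sup_N\int_{|x|\le\varepsilon}x^2d\nu_N(x)\le2\int_0^\varepsilon x\,\nu\big(\{|y|>x\}\big)\,dx\longrightarrow0
\]
as $\varepsilon\to0$. Keep the Gaussian part and the drift, taken with respect to a continuous truncation function. By \cite[Theorem~8.7]{sato} the distributions with L\'evy measures $\nu_N$ converge weakly to $\mu$, which completes the proof.
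\end{proof}

Note that the hypothesis of this theorem is preserved by classical convolution, since L\'evy measures add.

\begin{corollary}\label{corstable}
Every stable distribution of index $1\le\alpha\le2$ is freely selfdecomposable.
\end{corollary}

\begin{proof}
For $\alpha<2$ the functions (\ref{tails}) are nonnegative multiples of $x^{1-\alpha}$, and for $\alpha=2$ they vanish.
\end{proof}

\section{Applying Raney numbers}\label{secraney}

From now until Theorem~\ref{thmclass} we assume that $0<\alpha<1$. After an affine map, a nondegenerate stable distribution of index $\alpha$ satisfies
\begin{equation}\label{charf}
\int e^{-itx}d\mu(x)=\exp\big(-e^{i\alpha\beta}t^\alpha\big),\qquad t>0,
\end{equation}
with $|\beta|\le\pi/2$, see \cite[Section~14]{sato}. It is \textit{one-sided}, that is, supported on a half-line, exactly when $|\beta|=\pi/2$.

We begin with the one-sided case. Let $\mu_\alpha$ be the distribution on $(-\infty,0]$ with $\int e^{tx}d\mu_\alpha(x)=\exp(-t^\alpha)$, $t\ge0$. For $z>0$ its Cauchy transform equals $\int_0^\infty\exp(-zt-t^\alpha)\,dt$, so
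\begin{equation}\label{gh}
G_{\mu_\alpha}(z)=z^{-1}h(z^{-\alpha}),\qquad
h(\zeta):=\sum_{k=0}^{\infty}\frac{\Gamma(1+\alpha k)}{k!}(-\zeta)^k.
\end{equation}
The function $h$ is entire, so (\ref{gh}) continues $G_{\mu_\alpha}$ to the Riemann surface of the logarithm. Arguments and powers will be understood on this surface.

For a real sequence $\{c_k\}$ with $c_0=1$ we now put
\[
G_a(z):=\sum_{k=0}^{\infty}c_k\,(a)_{\alpha k}\,z^{-a-\alpha k},
\]
assuming that this converges for large $|z|$ for one, and hence for every, $a\ge1$. The choice $c_k=(-1)^k/k!$ gives $G_1=G_{\mu_\alpha}$. Define $W_a$, $Z_a$, $\Lambda_a$ as before. Then $wZ_a(w)$ and $\Lambda_a(w)/w$ are convergent real power series in $w^\alpha$ with constant term $1$. Since (\ref{deriv}) still holds, so does Lemma~\ref{lemid}.

Let $\Sigma$ be the sector $-\pi/\alpha<\arg w<0$. We say that $\{c_k\}$ has \textit{property} $(\mathrm{P}_a)$ if $\log Z_a$ and $\log\Lambda_a$ extend holomorphically to $\Sigma$, and the functions $\eta:=\arg Z_a$ and $\omega:=-\arg\Lambda_a$ satisfy there
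\begin{equation}\label{prop}
0<\omega<\eta<\pi/\alpha,\qquad \eta-\omega<\pi.
\end{equation}

The starting point is supplied by the \textit{Raney numbers}
\[
A_k(p,r)=\frac{r}{kp+r}\binom{kp+r}{k}.
\]
If $\mathcal{B}_p(x)=1+\ldots$ solves $\mathcal{B}_p=1+x\mathcal{B}_p^{\,p}$, then $\mathcal{B}_p(x)^r=\sum_kA_k(p,r)x^k$ near $0$, see \cite{gkp,mpz}.

\begin{lemma}\label{lembase}
Let $\{c_k^{(n)}\}$ be the sequence for which
\[
G_n(z)=z^{-n}\,\mathcal{B}_\alpha\big(-n^{\alpha-1}z^{-\alpha}\big)^n.
\]
Then it has property $(\mathrm{P}_n)$, and $c_k^{(n)}\to(-1)^k/k!$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The limit follows from
\[
c_k^{(n)}=\frac{A_k(\alpha,n)(-n^{\alpha-1})^k}{(n)_{\alpha k}}
=\frac{(-1)^k}{k!}\cdot\frac{\Gamma(n+1)}{n^{(1-\alpha)k}\,\Gamma(n+1-(1-\alpha)k)}.
\]
Put $Y=n^{\alpha-1}w^\alpha$. The equation for $\mathcal{B}_\alpha$ and (\ref{id1}) give
\[
Z_n(w)=\frac{1-Y}{w},\qquad \frac1{\Lambda_n(w)}=\frac{1-(1-\alpha)Y}{w}.
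\]
If $\varphi:=-\arg w\in(0,\pi/\alpha)$, then $-Y$ has argument $\pi-\alpha\varphi\in(0,\pi)$, so
\[
0<\arg\big(1-(1-\alpha)Y\big)<\arg(1-Y)<\pi-\alpha\varphi.
\]
As $\varphi+\pi-\alpha\varphi<\pi/\alpha$, we obtain (\ref{prop}).
\end{proof}

The next lemma takes the place of Lemma~\ref{lemdesc}.

\begin{lemma}\label{lemray}
Property $(\mathrm{P}_{a+1})$ implies $(\mathrm{P}_a)$.
\end{lemma}

\begin{proof}
Fix $\varphi\in(0,\pi/\alpha)$ and consider the ray $\log w=u-i\varphi$, $u\in\R$. Primes will denote $d/du$. For $u$ near $-\infty$, by (\ref{id3}), the function $\Lambda=\Lambda_a$ satisfies
\begin{equation}\label{ode}
(\log\Lambda)'=(a+1)\frac{\Lambda_{a+1}(w_+)}{\Lambda}-a,
\qquad \log w_+=\frac{a\log w+\log\Lambda}{a+1}.
\end{equation}
The right hand side is holomorphic in $(\log w,\log\Lambda)$ as long as $w_+\in\Sigma$. Let $(-\infty,u^*)$ be the maximal interval on which the solution exists with $w_+\in\Sigma$. It continues $\log\Lambda_a$ analytically along the ray, and by (\ref{id2}) the function $\log Z:=\log Z_{a+1}(w_+)$ continues $\log Z_a$. In particular $Z'=-1/\Lambda$, and $\eta=\arg Z$ lies in $(0,\pi/\alpha)$.

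Put $Q=Z\Lambda$ and $Q_+=Z_{a+1}(w_+)\Lambda_{a+1}(w_+)$. Then $\Im Q_+>0$ by $(\mathrm{P}_{a+1})$, and
\[
Q'+aQ=(a+1)Q_+-1.
\]
Thus $e^{au}\Im Q$ is strictly increasing. Since $Q\to1$ as $u\to-\infty$, we conclude that $\Im Q>0$ and, by continuity, that $0<\eta-\omega<\pi$.

Next, $\omega\to\varphi>0$ as $u\to-\infty$. Suppose that $\omega$ has a first zero. At that point $\omega'\le0$, $\Lambda>0$ and $\eta<\pi$. By $(\mathrm{P}_{a+1})$ we have $0<-\arg\Lambda_{a+1}(w_+)<\eta$, so $\Im\Lambda_{a+1}(w_+)<0$. Now (\ref{ode}) gives $\omega'>0$, a contradiction. Hence (\ref{prop}) holds for all $u<u^*$.

Suppose that $u^*<\infty$. Since $0<\omega<\pi/\alpha$, the number $-\arg w_+=(a\varphi+\omega)/(a+1)$ stays in a compact part of $(0,\pi/\alpha)$. By $(\mathrm{P}_{a+1})$ the function $\Lambda_{a+1}(w)^\alpha$, regarded as a function of $w^\alpha$, belongs to $\PP$. So (\ref{nev}) gives $|\Lambda_{a+1}(w_+)|\le C|w_+|$. For $u$ near $u^*$ we get
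\[
|\Lambda'|\le a|\Lambda|+C_1|\Lambda|^{1/(a+1)},
\]
and $\Lambda$ is bounded. Moreover $\Im Q$ is bounded away from $0$ near $u^*$, so $(\log Z)'=-1/Q$ is bounded, and then so are $Z$ and $1/\Lambda=Z/Q$. Therefore the solution stays in a compact part of the domain of (\ref{ode}), which contradicts the maximality of $u^*$.

We have continued $\log\Lambda_a$ and $\log Z_a$ along every ray of $\Sigma$, so they are holomorphic in $\Sigma$.
\end{proof}

\begin{lemma}\label{lemzeta}
Let $\zeta(x)=x+O(x^2)$ be the inverse series of $x=\zeta\,h(\zeta)^\alpha$. Then $\zeta\in\PP$. Consequently $Z(w):=\zeta(w^\alpha)^{-1/\alpha}$ continues $Z_{\mu_\alpha}$ to $\Sigma$, and there
\begin{equation}\label{sheet}
0<\arg Z(w)<\pi/\alpha,\qquad Z(w)^{-1}h\big(Z(w)^{-\alpha}\big)=w.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lembase} and \ref{lemray}, the sequence $\{c_k^{(n)}\}$ has property $(\mathrm{P}_1)$. So the corresponding function $Z_1(w)^{-\alpha}$, as a series in $x=w^\alpha$, maps $\C^-$ into itself and belongs to $\PP$. Its coefficients are polynomials in the $c_k^{(n)}$, and they converge to those of $\zeta$. Hence $\zeta\in\PP$. As $\zeta$ is convergent, it has the form (\ref{nev}), which gives the inequalities in (\ref{sheet}). The identity holds for small $w$, and so everywhere.
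\end{proof}

For $\alpha<1/2$ the bound in (\ref{sheet}) allows $Z(w)$ to wind around the origin and to return to the upper half-plane. We will see that it does.

\begin{theorem}\label{thmone}
The one-sided stable distribution $\mu_\alpha$ is freely infinitely divisible if and only if $\alpha\ge1/2$.
\end{theorem}

\begin{proof}
Let $\alpha\ge1/2$ and $w\in\C^-\subset\Sigma$, so that $0<\arg Z(w)<2\pi$. If $\arg Z(w)\ge\pi$ then $\Im Z(w)\le0<\Im(1/w)$. If $\arg Z(w)<\pi$ then (\ref{sheet}) says that $G_{\mu_\alpha}(Z(w))=w$. Every Cauchy transform satisfies $\Im(1/G(z))\ge\Im z$ on $\C^+$, so again $\Im Z(w)\le\Im(1/w)$. This proves (\ref{fid}).

Now let $\alpha<1/2$. The function $\zeta h(\zeta)^\alpha$ is an analytic bijection of $(-\infty,0]$ onto itself with positive derivative. So $\zeta(x)$ is real and analytic on the negative half-line, and by Stieltjes inversion its measure $\sigma$ in (\ref{nev}) is carried by $[0,\infty)$. Put
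\[
b(\xi):=-\zeta(-\xi)=\int\frac{\xi}{1+y\xi}\,d\sigma(y).
\]
For $r>0$ we have $r=b(r)\,h(-b(r))^\alpha$, and $h(-b)$ grows faster than every power of $b$. Hence $b(r)=O(r^\varepsilon)$ for every $\varepsilon>0$, and there is a sequence $r_j\to\infty$ with $r_jb'(r_j)/b(r_j)\to0$.

Let $\vartheta=\pi-\pi\alpha/2$ and $\xi=re^{i\vartheta}$. The integrand defining $b(\xi)$ has argument in $[0,\vartheta]$, and
\[
(1+yr)\cos(\vartheta/2)\le|1+y\xi|\le1+yr.
\]
It follows that $0\le\arg b(\xi)\le\vartheta$ and
\[
\Im b(\xi)\le\frac{r\,b'(r)}{\cos^2(\vartheta/2)},\qquad |b(\xi)|\ge b(r)\cos(\vartheta/2).
\]
Thus $\arg b(r_je^{i\vartheta})\to0$. For $w=-ir^{1/\alpha}$ we have $w^\alpha=-\xi$, so
\[
\arg Z(w)=\frac{\pi-\arg b(\xi)}{\alpha}.
\]
This tends to $\pi/2$ as $r\to0$, and to $\pi/\alpha>2\pi$ along $r_j$. Therefore $2\pi<\arg Z(w)<3\pi$ on a nonempty open subset of $\C^-$.

If $\mu_\alpha$ were freely infinitely divisible, Lemma~\ref{lemuniq} would give $G_{\mu_\alpha}(Z(w))=w$ on this set, with $Z(w)$ regarded as a point of $\C^+$. Comparing with (\ref{sheet}), we would get $h(e^{2\pi i\alpha}\zeta)=h(\zeta)$ on an open set, and hence everywhere. This is impossible, because $h'(0)\ne0$.
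\end{proof}

The remaining cases are excluded by a known obstruction: a freely infinitely divisible distribution has an analytic density wherever this density is positive and finite, cf.\ \cite{bb}. We give a direct argument.

\begin{lemma}\label{lemtwo}
If $|\beta|<\pi/2$ in (\ref{charf}) then $\mu$ is not freely infinitely divisible.
\end{lemma}

\begin{proof}
We have $G_\mu(z)=-i\int_0^\infty\exp(izt-e^{i\alpha\beta}t^\alpha)\,dt$. As $z\to0$ in $\C^+$, the derivative $G_\mu^{(k)}(z)$ tends to
\[
g_k:=-i^{k+1}e^{-i(k+1)\beta}\,\frac1\alpha\,\Gamma\Big(\frac{k+1}{\alpha}\Big).
\]
Note that $g_0\in\C^-$. If $\mu$ were freely infinitely divisible, then $Z_\mu$ would be holomorphic at $g_0$, and the identity $Z_\mu(G_\mu(z))=z$ would give $Z_\mu(g_0)=0$ and $Z_\mu'(g_0)g_1=1$. So $G_\mu$ would extend holomorphically to a neighborhood of $0$. But $\sum g_kz^k/k!$ has radius of convergence zero, since $\alpha<1$.
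\end{proof}

Corollary~\ref{corstable}, Theorem~\ref{thmone} and Lemma~\ref{lemtwo} together give our main result.

\begin{theorem}\label{thmclass}
A nondegenerate stable distribution of index $0<\alpha\le2$ is freely infinitely divisible if and only if either $\alpha\ge1$, or it is one-sided and $1/2\le\alpha<1$. In the first case it is freely selfdecomposable.
\end{theorem}

\textbf{Remark.} We do not decide which of the one-sided stable distributions with $1/2\le\alpha<1$ are freely selfdecomposable.

\section{Some particular cases}

In this part we apply Theorem~\ref{thmlevy} beyond the stable family. Up to dilation, \textit{Student's distribution} with $d>0$ degrees of freedom has density proportional to $(1+x^2)^{-(d+1)/2}$.

\begin{theorem}\label{thmstudent}
Student's distribution is freely selfdecomposable for $d\ge1$, and it is freely infinitely divisible for all $d>0$.
\end{theorem}

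\begin{proof}
Put $\lambda=d/2$, and let $J_\lambda$, $Y_\lambda$, $K_\lambda$ be the Bessel functions. For $t>0$ the characteristic function $\phi(t)$ is a constant multiple of $t^\lambda K_\lambda(t)$, so $-\phi'/\phi=K_{\lambda-1}/K_\lambda$. Grosswald's formula \cite{gross} states that
\[
\frac{K_{\lambda-1}(t)}{K_\lambda(t)}=\int_0^\infty\frac{2t}{t^2+y^2}\,v(y)\,dy,
\qquad
v(y):=\frac{2}{\pi^2y\big(J_\lambda(y)^2+Y_\lambda(y)^2\big)}.
\]
Integrating in $t$ and using
\[
\log\Big(1+\frac{t^2}{y^2}\Big)=\int_{\R}(1-\cos tx)\,\frac{e^{-y|x|}}{|x|}\,dx,
\]
we see that the L\'evy measure $\nu$ is symmetric, with density
\[
\frac1{|x|}\int_0^\infty e^{-y|x|}v(y)\,dy=\int_0^\infty e^{-y|x|}\,y\,U(y)\,dy,
\]
where $U(y):=y^{-1}\int_0^yv(s)\,ds$. For $\lambda\ge1/2$ the function $y(J_\lambda^2+Y_\lambda^2)$ is nonincreasing, with limit $2/\pi$ at infinity \cite[\S13.74]{watson}. So $v$, and with it $U$, is bounded and nondecreasing. Therefore
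\[
x\,\nu\big((x,\infty)\big)=x\int_0^\infty e^{-yx}U(y)\,dy=U(0+)+\int_0^\infty e^{-yx}\,dU(y)
\]
is completely monotone, and Theorem~\ref{thmlevy} applies. The range $0<d<1$ of the second statement is contained in \cite[Theorem~1.2]{hasebe}.
\end{proof}

Since the hypothesis of Theorem~\ref{thmlevy} is preserved by convolution and by affine maps, we also obtain the following.

\begin{corollary}
Let $X_1,\ldots,X_n$ be classically independent random variables, each of which is either stable with index at least $1$, or has Student's distribution with at least one degree of freedom. Then every real linear combination of $X_1,\ldots,X_n$ has a freely selfdecomposable distribution.
\end{corollary}

For example, this applies to the Voigt distributions, which are the convolutions of a normal and a Cauchy distribution.

\end{document}
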